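\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remk}{Remark}

\title{Signatures of topological branched covers without smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f:X\to Y$ be a branched cover of closed oriented topological four-manifolds, with locally flat branching set. Geske, Kjuchukova and Shaneson showed that Viro's formula for $\sigma(X)$ holds in this setting, by a reduction to smooth covers in dimension eight. We give a short direct proof, in which neither manifold is smoothed and the smooth formula is not assumed. The map $f$ identifies the tangent microbundles of $X$ and $Y$ away from the branching set, and the remaining discrepancy in Pontryagin numbers is the square of the Euler class of one plane bundle. We also deduce the signature formula for dihedral covers with a cone singularity.
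\end{abstract}

\maketitle

\section{Introduction}

We compute the signature of a branched cover of a topological four-manifold directly from its tangent microbundle. Branched covers are understood in the sense of Fox~\cite{Fox}, as completions of finite covers of the complement of the branching set. They need not be regular, and the branching surface may be disconnected or non-orientable. Our purpose is to give a simpler proof of the following result.

\begin{thm}[{\cite[Theorem 1]{GKS}}]\label{main}
Suppose $f:X\to Y$ is an $n$-fold branched cover of closed, compatibly oriented topological $4$-manifolds, whose branching set $B\subset Y$ is a closed locally flat surface. Write $A_r$ for the part of $A=f^{-1}(B)$ on which the branching index is $r$, and $e(A_r)$ for its normal Euler number in $X$. Then
\begin{equation}\label{formula}
\sigma(X)=n\sigma(Y)-\sum_{r\geq 2}\frac{r^2-1}{3}\,e(A_r).
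\end{equation}
\end{thm}

For smooth covers the formula is due to Hirzebruch~\cite{Hir} and Viro~\cite{Viro}. Viro expected it to hold topologically, but noted that his proof does not transfer automatically. Geske, Kjuchukova and Shaneson~\cite{GKS} reduce it to the smooth case. They stabilize $Y$ until it is smoothable, find a concordance between two smooth structures near $B$, multiply by $\mathbb{C}P^2$ in order to extend the concordance, and apply Viro's theorem in dimension eight. One could shorten the reduction by stably smoothing the exterior of $B$ relative to its boundary, much as unbranched covers are treated in~\cite{FNOP}. This would still require both four-dimensional smoothing theory and the smooth formula.

The proof below makes no such reduction. It quotes two foundational results, neither of which concerns covers: the existence of a normal bundle for $B$, which is also used in~\cite{GKS}, and the identity $p_1=3\sigma$ for topological four-manifolds. The latter is deep, but some input of this kind is needed even when $B$ is empty, since signatures of Poincar\'e complexes are not multiplicative under finite covers~\cite{Wall}. The rest is one gluing and one Euler class computation, which prove the smooth and topological cases together.

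The gluing is borrowed. Comparing two bundles by clutching them over the double of a tubular neighborhood is the method of Ng\^o Van Qu\^e~\cite{Que} and of Gitler, Glazebrook and Verjovsky~\cite{GGV}. The space $C$ used below is theirs; see the account in~\cite[Section 2]{GV}. Characteristic classes of smooth branched covers were also studied by Brand~\cite{Brand}. Our observation is that this method needs a smooth structure only near the branching set, where a normal bundle supplies one. Elsewhere microbundles suffice, so that smooth structure never has to be extended.

The second signature formula of~\cite{GKS} allows the branching set a singular point. We include its deduction from Theorem~\ref{main}, with the notation explained in Section~\ref{dihedral}.

\begin{thm}[{\cite[Theorem 2]{GKS}}]\label{cone}
Let $Y$ be a closed oriented topological $4$-manifold and $f:X\to Y$ a $p$-fold irregular dihedral cover. Suppose its branching set $B$ is a closed surface, locally flat except for one cone singularity of type $K$, and that $f$ induces a $p$-coloring of $K$. Then
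\[
\sigma_{IH}(X)=p\sigma(Y)-\frac{p-1}{4}e(B)-\Xi_p(K),
\]
where
\begin{equation}\label{xi}
\Xi_p(K)=\frac{p^2-1}{6p}L_V(\kappa,\kappa)+\sigma(W(K,\kappa))+\sum_{i=1}^{p-1}\sigma_{\zeta^i}(\kappa).
\end{equation}
\end{thm}

This deduction follows Kjuchukova~\cite{Kj}, except that a surgery on a circle replaces her doubling construction. We do not revisit the homotopy ribbon obstruction which is derived from Theorem~\ref{cone} in~\cite{GKS}.

\section{Signatures of covers branched along locally flat surfaces}\label{flat}

Here we prove Theorem~\ref{main}. Cohomology has rational coefficients. The tangent microbundle of a manifold $M$ is the diagram $M\to M\times M\to M$ given by the diagonal and the first projection; we denote it by $\tau M$. When $M$ is smooth, the exponential map of any Riemannian metric identifies $\tau M$ with the microbundle underlying $TM$~\cite{Milnor}. The two results we quote are the following.

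\begin{itemize}
\item[(N)] A closed locally flat surface $B$ in a topological $4$-manifold has an open neighborhood which is the total space of a plane bundle over $B$, with $B$ as zero section~\cite[Section 9.3]{FQ}.
\item[(S)] A topological microbundle $\theta$ over a compact ANR has a class $p_1(\theta)\in H^4$. This class is natural, is stable, and is the usual rational Pontryagin class when $\theta$ underlies a vector bundle. For a closed oriented topological $4$-manifold $M$, one has $\langle p_1(\tau M),[M]\rangle=3\sigma(M)$. See~\cite{Kahn,KS}, or the summary in~\cite[Section 4]{Kramer}.
\end{itemize}

Recall that the normal Euler number of a connected oriented surface $S$ in an oriented $4$-manifold is the value on $[S]$ of its Poincar\'e dual. If $N$ is a normal disk bundle with Thom class $u$, this says that
\[
e(S)=\langle u,[S]\rangle=\langle u^2,[N,\partial N]\rangle .
\]
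For non-orientable $S$, one pulls $N$ back to the orientation cover $\widetilde S$ and sets $e(S)=\frac12e(\widetilde S)$. For a disconnected surface, one sums over the components.

Let $F\subset Y$ be a normal bundle for $B$, as in (N). Choose a smooth structure on $B$, and make $F$ a smooth Euclidean vector bundle over it. We need two lemmas, both about this neighborhood alone.

\begin{lem}\label{model}
The set $E=f^{-1}(F)$ is a smooth Euclidean plane bundle over $A$. Near any point of $A_r$, there are smooth orthogonal trivializations of $E$ and $F$ in which
\[
f(a,z)=(f(a),z^r),\qquad z\in\mathbb{C},
\]
and $a\mapsto f(a)$ is a local diffeomorphism from $A$ to $B$.
\end{lem}

\begin{proof}
Trivialize $F$ as $U\times\mathbb{C}$ over an open disk $U\subset B$. A connected finite cover of $U\times(\mathbb{C}-0)$ is equivalent to $(a,z)\mapsto(a,z^r)$ for some $r$, and its completion is the same map on $U\times\mathbb{C}$. This gives charts covering $E$. If two trivializations of $F$ differ by $w\mapsto\mu(a)w$ or $\mu(a)\overline w$, then the charts above them differ by $z\mapsto\lambda(a)z$ or $\lambda(a)\overline z$, where $\lambda$ is a continuous $r$th root of $\mu$. Since $\mu$ is smooth and $|\mu|=1$, these transition maps are smooth and orthogonal.
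\end{proof}

In particular, $f:E\to F$ is smooth and $df$ is invertible away from $A$. Let $N\subset E$ be the unit disk bundle. Let $P=N\cup_{\partial N}N'$ be its double, oriented so that $N$ has the orientation of $X$. Define a vector bundle $\xi$ over $P$ by taking $TE$ over $N$ and $f^*TF$ over the second copy $N'$, and gluing them along $\partial N$ by $df$.

\begin{lem}\label{local}
$\displaystyle\langle p_1(\xi),[P]\rangle=\sum_{r\ge1}(1-r^2)\,e(A_r)$.
\end{lem}

\begin{proof}
We work over one component $S$ of $A_r$, keeping the names $N$, $N'$ and $P$ for the parts lying over $S$. The computation will use only the local form of $f$ in Lemma~\ref{model}. Pulling back to the orientation cover of $S$ preserves this form and doubles both sides. So we may assume that $S$ is oriented, and use charts whose coordinate $z$ gives the resulting orientation of the fibers.

The map $df$ preserves the tangent planes to the fibers, on which it is multiplication by $rz^{r-1}$. These planes therefore glue to an oriented plane bundle $\eta\subset\xi$. On the quotients, $df$ is the identification $TS\cong f^*TB$, which does not depend on $z$. Thus $\xi/\eta$ is pulled back from $S$. Since $H^4(S)=0$, we have
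\[
p_1(\xi)=p_1(\eta)=\varepsilon^2,
\]
where $\varepsilon$ is the Euler class of $\eta$.

The radial vector field over $N$, together with its image under $df$ over $N'$, is a section of $\eta$. In our charts it equals $z$ over $N$ and $rz^r$ over $N'$. It has no zeros on $\partial N$, so it lifts $\varepsilon$ to
\[
H^2(P,\partial N)=H^2(N,\partial N)\oplus H^2(N',\partial N').
\]
The summands are spanned by the Thom class $u$ and its copy $u'$. On a disk fiber the section has degree $1$ in $N$ and degree $r$ in $N'$, so $\varepsilon=u+ru'$. Now $uu'=0$ and $\langle u^2,[P]\rangle=e(S)$. Also $\langle (u')^2,[P]\rangle=-e(S)$, because $N'$ occurs in $P$ with the opposite orientation. Hence $\langle\varepsilon^2,[P]\rangle=(1-r^2)e(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We glue $\tau X$ to $f^*\tau Y$ outside $N$, and evaluate $p_1$ of the result on $P$ in two ways.

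\textit{Step 1. The signature defect is a Pontryagin number on $P$.}

Put $X_0=X-\operatorname{int}N$ and
\[
C=(X\times\{0,1\})\cup(X_0\times[0,1])\subset X\times[0,1].
\]
The microbundle $f^*\tau Y$ is $X\to X\times Y\to X$, with the graph of $f$ as zero section. Since $f$ is a local homeomorphism away from $A$, the map $\mathrm{id}\times f:X\times X\to X\times Y$ gives an isomorphism $\tau X\cong f^*\tau Y$ over $X_0$. Pull back $\tau X$ to the open set $C-(X\times1)$, and $f^*\tau Y$ to the open set $C-(X\times0)$. Gluing by this isomorphism on the overlap $X_0\times(0,1)$ yields a microbundle $\theta$ over $C$.

Identify $P$ with $\partial(N\times[0,1])\subset C$, with $N\times0$ as the first half. The chain $X_0\times[0,1]$ shows that $[P]=[X\times0]-[X\times1]$ in $H_4(C)$. As $f_*[X]=n[Y]$, statement (S) gives
\begin{equation}\label{defect}
\langle p_1(\theta),[P]\rangle=\langle p_1(\tau X),[X]\rangle-\langle f^*p_1(\tau Y),[X]\rangle=3\sigma(X)-3n\sigma(Y).
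\end{equation}

\textit{Step 2. Over $P$, the microbundle $\theta$ underlies $\xi$.}

Choose a Riemannian metric on $F$, and one on $E$ which agrees with its pullback near $\partial N$. Over $N$, the exponential maps identify $TE$ with $\tau X$ and $f^*TF$ with $f^*\tau Y$. At points of $\partial N$ we have $f\circ\exp=\exp\circ\,df$ on short vectors, so these identifications carry the gluing map $df$ to the gluing map $\mathrm{id}\times f$. Therefore $p_1(\theta)|_P=p_1(\xi)$. Comparing \eqref{defect} with Lemma~\ref{local} proves \eqref{formula}.
\end{proof}

\begin{remk}
Freedman's work enters only through (N), and even this use can be avoided. By Kirby and Siebenmann~\cite{KSnormal}, a closed locally flat codimension two submanifold of a $5$-manifold has a normal bundle. Apply the argument above to $f\times\mathrm{id}_{S^1}$, multiplying each class of degree four by the generator $t\in H^1(S^1)$ before evaluating it. The branching set $B\times S^1$ is again smooth with $H^4=0$. The Thom class $u$ is dual to $S\times S^1$, so $u^2t$ evaluates to $e(S)$. Equation~\eqref{defect} persists because $p_1$ is stable.
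\end{remk}

\section{Signatures of dihedral covers with a cone singularity}\label{dihedral}

We now deduce Theorem~\ref{cone}, using the conventions of~\cite{Kj}. The integer $p>1$ is odd, and the monodromy of $f$ is the dihedral group acting on the vertices of a $p$-gon, with meridians of $B$ acting as reflections. The singular point has a collared neighborhood $D^4$ which meets $B$ in the cone on $K\subset S^3=\partial D^4$. Over $S^3$, the map $f$ is the irregular dihedral cover $M\to S^3$ determined by the coloring of $K$. The signature $\sigma_{IH}(X)$ equals that of the manifold with boundary $X^\circ=f^{-1}(Y-\operatorname{int}D^4)$.

In \eqref{xi}, $V$ is a Seifert surface for $K$ with symmetrized Seifert form $L_V$, and $\kappa\subset V$ is a mod $p$ characteristic knot for the coloring. The terms $\sigma_{\zeta^i}$ are the Tristram--Levine signatures at the nontrivial $p$th roots of unity. Let $\widehat V\subset D^4$ consist of a copy of $V$ in the sphere of radius $\frac12$, joined radially to $K$. The number $e(B)$ is the normal Euler number of the locally flat surface obtained from $B$ by replacing the cone with $\widehat V$.

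The manifold $W(K,\kappa)$ comes from a construction of Cappell and Shaneson~\cite{CS}, which we use in the following form; see~\cite[Section 2]{Kj}. Let $V'$ be a Seifert surface for $\kappa\subset\widehat V$, pushed into the ball of radius $\frac12$. There is a compact oriented $4$-manifold $Z$, and a $p$-fold branched cover $Z\to D^4$ extending $M\to S^3$, whose branching set is the complex $\widehat V\cup_\kappa V'$. Meridians of $\widehat V$ act as involutions with exactly one fixed point, and meridians of $V'$ act as $p$-cycles. The manifold $Z$ is the union of $W(K,\kappa)$ and the $p$-fold cyclic cover of a ball branched along $V'$, and
\begin{equation}\label{sigmaZ}
\sigma(Z)=\sigma(W(K,\kappa))+\sum_{i=1}^{p-1}\sigma_{\zeta^i}(\kappa).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cone}]
The branching set of $X^\circ\cup_MZ\to Y$ is a locally flat surface except along $\kappa$. We remove this circle by surgery and then apply Theorem~\ref{main}.

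\textit{Step 1. Surgery on $\kappa$.}

Frame $\kappa$ by its normal in $V$, the normal $\nu$ to $V$ in the $3$-sphere, and the radial direction. The resulting neighborhood $\kappa\times B^3$ meets the branching set in the product of $\kappa$ with the cone on three points $a,b,c\in S^2$. Here $a$ and $b$ point along $V$, and $c$ points along $V'$.

The monodromy along the factor $\kappa$ commutes with the meridians of these three points. It therefore has a fixed point and commutes with a $p$-cycle, so it is trivial. The cover of $\kappa\times S^2$ is thus $\kappa\times\Sigma$, where $\Sigma\to S^2$ is a connected branched cover. By Riemann--Hurwitz, $\Sigma$ has Euler characteristic $2p-2\cdot\frac{p-1}{2}-(p-1)=2$, so it is a sphere.

Replace $\kappa\times B^3$ and its preimage by the cover $D^2\times\Sigma\to D^2\times S^2$. This is a surgery on a circle in each manifold, so it changes neither signature. The new branching set is a locally flat surface $B_1\sqcup B_2$, where $B_1$ contains $D^2\times\{a,b\}$ and $B_2$ is $V'$ capped off by $D^2\times\{c\}$.

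\textit{Step 2. Euler numbers.}

The field $\nu$ is constant in our framing and tangent to $S^2$ at $a$, $b$ and $c$. It therefore extends to a nowhere zero normal field on the three new disks. It follows that $e(B_1)=e(B)$. It also follows that $e(B_2)$ is the linking number of $\kappa$ with its push-off along $\nu$, which is $\frac12L_V(\kappa,\kappa)$.

Suppose a component $S$ upstairs has index $r$ and covers its image $B_0$ with degree $d$. By Lemma~\ref{model}, the Thom class of $B_0$ pulls back to $r$ times that of $S$, after passing to orientation covers if necessary. Hence $r\,e(S)=d\,e(B_0)$. Over each component of $B_1$, the components of index $2$ have total degree $\frac{p-1}{2}$, and the remaining one has index $1$. Over $B_2$ there is a single component, with $r=p$ and $d=1$. Theorem~\ref{main} and Novikov additivity now give
\[
\sigma(X^\circ)+\sigma(Z)=p\sigma(Y)-\frac{p-1}{4}e(B)-\frac{p^2-1}{6p}L_V(\kappa,\kappa).
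\]
Substituting \eqref{sigmaZ} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brand} N. Brand, \emph{Necessary conditions for the existence of branched coverings}, Invent. Math. \textbf{54} (1979), 1--10.

\bibitem{CS} S. E. Cappell and J. L. Shaneson, \emph{Linking numbers in branched covers}, Contemp. Math. \textbf{35} (1984), 165--179.

\bibitem{Fox} R. H. Fox, \emph{Covering spaces with singularities}, Algebraic geometry and topology: a symposium in honor of S. Lefschetz, Princeton Univ. Press, 1957, 243--257.

\bibitem{FQ} M. H. Freedman and F. Quinn, \emph{Topology of 4-manifolds}, Princeton Univ. Press, 1990.

\bibitem{FNOP} S. Friedl, M. Nagel, P. Orson and M. Powell, \emph{A survey of the foundations of four-manifold theory in the topological category}, arXiv:1910.07372.

\bibitem{GKS} C. Geske, A. Kjuchukova and J. L. Shaneson, \emph{Signatures of topological branched covers}, Int. Math. Res. Not. IMRN (2021), 4605--4624; arXiv:1901.05858.

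\bibitem{GGV} S. Gitler, J. F. Glazebrook and A. Verjovsky, \emph{On the generalized Riemann--Hurwitz formula}, Bol. Soc. Mat. Mexicana (2) \textbf{30} (1985), 1--11.

\bibitem{GV} J. F. Glazebrook and A. Verjovsky, \emph{Homology theory formulas for generalized Riemann--Hurwitz and generalized monoidal transformations}, arXiv:1708.07267.

\bibitem{Hir} F. Hirzebruch, \emph{The signature of ramified coverings}, Global analysis (papers in honor of K. Kodaira), Univ. Tokyo Press, 1969, 253--265.

\bibitem{Kahn} P. J. Kahn, \emph{A note on topological Pontrjagin classes and the Hirzebruch index formula}, Illinois J. Math. \textbf{16} (1972), 243--256.

\bibitem{KSnormal} R. C. Kirby and L. C. Siebenmann, \emph{Normal bundles for codimension 2 locally flat imbeddings}, Geometric topology (Park City, 1974), Lecture Notes in Math. \textbf{438}, Springer, 1975, 310--324.

\bibitem{KS} R. C. Kirby and L. C. Siebenmann, \emph{Foundational essays on topological manifolds, smoothings, and triangulations}, Ann. of Math. Studies \textbf{88}, Princeton Univ. Press, 1977.

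\bibitem{Kj} A. Kjuchukova, \emph{Dihedral branched covers of four-manifolds}, Adv. Math. \textbf{332} (2018), 1--33; arXiv:1608.03329.

\bibitem{Kramer} L. Kramer, \emph{Projective planes and their look-alikes}, J. Differential Geom. \textbf{64} (2003), 1--55; arXiv:math/0206145.

\bibitem{Milnor} J. Milnor, \emph{Microbundles. I}, Topology \textbf{3} (1964), suppl. 1, 53--80.

\bibitem{Que} Ng\^o Van Qu\^e, \emph{G\'en\'eralisation de la formule de Riemann--Hurwitz}, Canad. J. Math. \textbf{24} (1972), 761--767.

\bibitem{Viro} O. Ya. Viro, \emph{Signature of a branched covering}, Math. Notes \textbf{36} (1984), 772--776.

\bibitem{Wall} C. T. C. Wall, \emph{Poincar\'e complexes. I}, Ann. of Math. \textbf{86} (1967), 213--245.

\end{thebibliography}

\end{document}
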